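\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nr}{Nr}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary approach to $n$-ADC lattices]{An elementary approach to $n$-ADC quadratic lattices over local fields and number fields}
\author{Claude}
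\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge 2$, Z.~He classified the $n$-ADC quadratic lattices of rank at most $n+2$ over non-archimedean local fields, and proved that the $n$-ADC lattices of rank $n+1$ over a number field are the maximal lattices of class number one. We give short proofs of these results. They use no bases of norm generators, no general criterion for integral representations and no spinor genera. The main tool is reduction modulo the prime, which treats rank $n+1$ in all residue characteristics at once. We also correct the classification: over every dyadic local field there are two non-maximal quaternary $2$-ADC lattices, not one.
\end{abstract}
\maketitle

\section{Introduction}

An integer that is a sum of three rational squares is a sum of three integral squares. Clark \cite{Clark} named the quadratic forms with this behaviour after Aubry, Davenport and Cassels, and studied their classification with Jagy \cite{CJ}. Z.~He \cite{He25} replaced the represented number by a lattice of rank $n$, and called the resulting property $n$-ADC. The main results of \cite{He25} are a classification over local fields for $n\ge 2$ and a characterization over number fields in rank $n+1$. The case $n=1$ is the subject of the sequel \cite{He26}.

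Over dyadic fields, both papers work with Beli's bases of norm generators (BONGs). The proofs in \cite{He25} rest on Beli's representation and classification theorems \cite{Beli06,Beli10,Beli20} and on the description of $n$-universal lattices by He and Hu \cite{HeHu}. The global result needs in addition a theorem of Kitaoka \cite{Kitaoka} and Meyer \cite{Meyer} for definite lattices, and a theorem of Xu \cite{Xu} on spinor genera for indefinite ones.

In this paper we prove the main results \cite[Theorems 1.5, 1.7 and 1.9]{He25}, the last in corrected form, without any of these tools. We use only textbook facts, chiefly those listed in Section~\ref{sec:prelim}, and the existence of a prime ideal in every ray class. Our terminology is that of \cite{OM}.

\medskip
\noindent\textbf{General settings.}
The field $F$ is a number field, or a non-archimedean local field of characteristic not $2$, and $\OO$ is its ring of integers. Quadratic spaces over $F$, including the span $FL$ of a lattice $L$, are non-degenerate. We write $Q(x)=B(x,x)$ and $b=2B$. The discriminant of a space $V$ of dimension $m$ is the square class $\disc V=(-1)^{m(m-1)/2}\det V$. Diagonal spaces and lattices are written $[a_1,\dots,a_m]$ and $\langle a_1,\dots,a_m\rangle$, and $L^{(c)}$ is $L$ with the form $cQ$.

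A lattice $L$ is \emph{integral} if $Q(L)\subseteq\OO$, in which case $b(L,L)\subseteq\OO$. It is \emph{maximal} if it is maximal among the integral lattices on $FL$.

\medskip
\noindent\textbf{Local settings.}
For local $F$, let $\pp=\pi\OO$ be the maximal ideal, $k=\OO/\pp$ the residue field, $\ord$ the valuation, and $e=\ord 2$. Fix $\rho\in\OO$ such that $X^2+X+\rho$ is irreducible modulo $\pp$, and put $\Delta=1-4\rho$. The binary lattices $\bH$, $\bA$ and $\bD$ are given by the forms
\[
xy,\qquad x^2+xy+\rho y^2,\qquad x^2+\pi xy+\rho\pi^2y^2,
\]
respectively, and $\mathbb{H}=F\bH$.

\begin{defn}[\cite{He25}]
An integral lattice $M$ is \emph{$n$-ADC} if every integral lattice $N$ of rank $n$ whose span is represented by $FM$ is represented by $M$.
\end{defn}

In the following three theorems, $M$ is an integral lattice and $n\ge2$.

\begin{thm}\label{thm:local1}
Let $F$ be local and $\rank M\in\{n,n+1\}$. Then $M$ is $n$-ADC if and only if it is maximal.
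\end{thm}

Maximality is a local property. So a lattice of rank $n$ or $n+1$ over a number field is $n$-ADC at all finite primes exactly when it is maximal.

\begin{thm}\label{thm:global}
Let $F$ be a number field and $\rank M=n+1$. Then $M$ is $n$-ADC if and only if it is maximal and has class number one.
\end{thm}

\begin{thm}\label{thm:local2}
Let $F$ be local and $\rank M=n+2$. Then $M$ is $n$-ADC if and only if either $M$ is maximal, or $F$ is dyadic and one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item $n=2$, and $M\cong\bH\perp\bD$ or $M\cong\bH\perp\bD^{(\pi)}$.
\item $n$ is odd and $M\cong\bH^{(n-1)/2}\perp K\perp\langle c\rangle$, where $\ord c\in\{0,1\}$ and $K$ is the binary lattice with form
\begin{equation}\label{eq:K}
\gamma\,(x^2+2\pi^{-l}xy-\mu\pi^{-2l}y^2)
\end{equation}
for some $0\le l<e$, $\ord\mu=2l+1$ and $\gamma\in\{1,\,1+4\rho/\mu\}$.
\end{enumerate}
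The lattices in {\rm(i)} are not maximal. If a lattice in {\rm(ii)} is maximal, then it is isometric to $\bH^{(n-1)/2}\perp\bA^{(\pi)}\perp\langle\varepsilon\rangle$ for a unit $\varepsilon$.
\end{thm}

\begin{re}
(i) The lattice $\bH\perp\bD^{(\pi)}$ is missing from \cite[Theorems 1.9(ii) and 6.2]{He25}. Over $\mathbb{Z}_2$ it is the form $xy+2z^2+6w^2$. The omission comes from the proof of \cite[Lemma 6.8(iv)]{He25}, which uses a test lattice $N_2^n(1)$ that exists only for $n\ge4$. Accordingly, the number of quaternary $2$-ADC lattices over a dyadic field in \cite[Theorem 1.10]{He25} should be $8|k|^e+2$. Compare \cite{He26}, where exactly two non-maximal binary $1$-ADC lattices are found. In all other respects Theorem~\ref{thm:local2} agrees with \cite[Theorem 1.9]{He25}, whose parameter $\delta$ is our $1+\mu$.

(ii) A local space of dimension at least $n+3$ represents every space of dimension $n$. In those ranks, therefore, $n$-ADC just means $n$-universal. That property was characterized earlier in \cite{HeHu,HHX}, and we neither use nor reprove the characterization.
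\end{re}

Theorem~\ref{thm:local1} comes from one observation (Lemma~\ref{lem:key}). If $M$ is not maximal, then the reductions of all maximal lattices represented by $M$ fit into a single space over $k$ of dimension $\rank M-1$. In rank $n+1$, those of rank $n$ would all be isometric, and they are not. The same observation disposes of rank $n+2$ for even $n\ge4$. The case $n=2$ is settled by an explicit embedding, and the case of odd $n$ by projecting a vector that splits $M$.

Two ideas are borrowed. Testing representability on maximal lattices is taken from \cite{Beli20,He25,HeHu,HHX}. Our Proposition~\ref{prop:char} is a version, for maximal lattices, of Kitaoka's theorem on sublattices of codimension one \cite[\S6.4]{Kitaoka}; see also \cite{Meyer} and \cite[Theorem 8.2]{He25}. Its proof follows Kitaoka's plan of controlling the bad primes by approximation at the cost of one further prime, a device also found in \cite{HKK}. For maximal lattices the plan can be carried out in about a page, for all signatures together.

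Section~\ref{sec:prelim} collects the local facts that we need, and Section~\ref{sec:n+1} proves Theorem~\ref{thm:local1}. Sections~\ref{sec:even} and~\ref{sec:odd} treat rank $n+2$ for even and odd $n$. Theorems~\ref{thm:global} and~\ref{thm:local2} are proved in Section~\ref{sec:proofs}; the proof of the former does not depend on Sections~\ref{sec:even} and~\ref{sec:odd}.

\section{Preliminaries over local fields}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:odd} the field $F$ is local. Besides Witt's theorems, we use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} There are at most two spaces of given dimension and discriminant. A space $V$ represents $W$ if $\dim V-\dim W\ge3$. If $\dim V-\dim W=2$, then $V$ represents $W$ if and only if $\disc V\ne\disc W$ or $V\cong W\perp\mathbb{H}$ \cite[63:20, 63:21]{OM}. Hence a space of dimension $n+2$ represents all spaces of dimension $n$ with at most one exception.

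\item\label{F2} The Hilbert symbol is a non-degenerate pairing on $F^\times/F^{\times2}$, and $(\Delta,a)=(-1)^{\ord a}$. Thus $(\theta,\cdot)$ is non-trivial on $\OO^\times$ exactly when the class $\theta$ is not $1$ or $\Delta$. For $\theta\neq1$ there are two binary spaces of discriminant $\theta$. They are anisotropic, and their sets of non-zero values are the two cosets of the kernel of $(\theta,\cdot)$ \cite[\S63B]{OM}.

\item\label{F3} Every integral lattice in $V$ lies in a maximal lattice on $V$. All maximal lattices on $V$ are isometric. If $V$ is anisotropic, the only one is $\{x\in V\mid Q(x)\in\OO\}$ \cite[82:18, 91:1, 91:2]{OM}.

\item\label{F4} A sublattice $K\subseteq L$ splits $L$ if $b(K,L)\subseteq\pp^s$ and the matrix of $\pi^{-s}b$ on $K$ is invertible over $\OO$ \cite[82:15]{OM}. If $F$ is non-dyadic, every lattice has an orthogonal basis \cite[\S92]{OM}.

\item\label{F5} If $F$ is dyadic, every square class of units other than $1$ and $\Delta$ contains an element $1+\mu$ with $\ord\mu$ odd and $0<\ord\mu<2e$ \cite[\S63A]{OM}.
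\end{enumerate}

By \ref{F3}, maximal lattices are $n$-ADC, and the $n$-ADC property need only be tested on maximal lattices $N$. We use both remarks freely. An integral lattice is \emph{self-dual} if the matrix of $b$ on it is invertible over $\OO$. Examples are $\bH$ and $\bA$. By \ref{F4}, a self-dual lattice splits every integral lattice that contains it.

For integral $L$, the \emph{reduction} $\ov L=L/\pi L$ carries a quadratic form $\ov Q$ over $k$ with polar form $\ov b$. For any quadratic space $X$ over $k$, possibly degenerate, consider the subspace
\[
\rad X=\{x\in X\mid \ov b(x,X)=0\text{ and }\ov Q(x)=0\}.
\]
The form $\ov Q$ descends to the quotient of $X$ by any subspace of $\rad X$. We put $r(L)=\dim\rad\ov L$.

Call $x\in L$ \emph{singular} if it is primitive, $b(x,L)\subseteq\pp$ and $Q(x)\in\pp^2$. Since $Q(x+\pi y)=Q(x)+\pi b(x,y)+\pi^2Q(y)$, this property depends only on the image $\ov x\in\ov L$.

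\begin{lem}\label{lem:singular}
An integral lattice $L$ is maximal if and only if it has no singular vector. In particular:
\begin{enumerate}[label=\rm(\roman*)]
\item $L$ is maximal if $\ord Q(x)\le1$ for all primitive $x\in L$;
\item $U\perp L$ is maximal if $U$ is self-dual and $L$ is maximal or zero.
\end{enumerate}
\end{lem}

\begin{proof}
A lattice on $FL$ that properly contains $L$ contains $\pi^{-1}x$ for some primitive $x\in L$. The lattice $L+\OO\pi^{-1}x$ is integral exactly when $x$ is singular. This proves the criterion and (i). For (ii), a singular vector of $U\perp L$ is congruent modulo $\pi U$ to a singular vector of $L$.
\end{proof}

We call $\OO u+\OO w$ an \emph{Eisenstein lattice} if $\ord Q(u)=0$, $\ord Q(w)=1$ and $b(u,w)\in\pp$. Such a lattice is maximal by Lemma~\ref{lem:singular}(i), and it has $r=1$.

\begin{lem}\label{lem:oddlist}
The maximal lattices of rank $2h+1\ge3$ are, up to isometry, the lattices $N=J\perp\langle a\rangle$ in the following table.
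\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|c|c}
J&\ord a&r(N)\\ \hline
\bH^{h}&0\text{ or }1&\ord a\\
\bH^{h-1}\perp\bA&1&1\\
\bH^{h-1}\perp\bA^{(\pi)}&0&2
\end{array}
\]
In particular, $r(N)\equiv\ord a\equiv\ord\disc FN\pmod 2$.
\end{lem}

\begin{proof}
In the last two rows, the ternary complement of $\bH^{h-1}$ satisfies the condition in Lemma~\ref{lem:singular}(i), so it is maximal and anisotropic. Thus all the listed lattices are maximal. Every discriminant occurs in the table with Witt index $h$ and with Witt index $h-1$. By \ref{F1} and \ref{F3} the list is complete.
\end{proof}

\section{$n$-ADC lattices of rank $n$ and $n+1$ over local fields}\label{sec:n+1}

\begin{lem}\label{lem:key}
Let $M$ be an integral lattice of rank $m$ that is not maximal. There is a quadratic space $X$ over $k$ of dimension $m-1$, possibly degenerate, such that $\ov N$ is isometric to a subspace of $X$ for every maximal lattice $N$ represented by $M$.
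\end{lem}

\begin{proof}
Let $x\in M$ be singular. Then $\ov x\in\rad\ov M$, and we put $X=\ov M/k\ov x$. Let $N\subseteq M$ be maximal. Then $N=M\cap FN$, so $\ov N$ is a subspace of $\ov M$. It does not contain $\ov x$, because a lift of $\ov x$ to $N$ would be singular in $N$. Hence $\ov N$ injects into $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local1}]
Only necessity remains to be shown. Let $M$ be $n$-ADC and $V=FM$. If $\rank M=n$, then $M$ contains a maximal lattice on $V$ and so equals it.

Let $\rank M=n+1$, and suppose that $M$ is not maximal. By Lemma~\ref{lem:key}, $\ov N\cong X$ whenever $N$ is a maximal lattice on a hyperplane of $V$. So $r(N)$ does not depend on the hyperplane. We show that, on the contrary, it takes both parities.

If $n$ is odd, then $\dim V\ge4$, so $V$ represents $1$ and $\pi$. The orthogonal complements of two such vectors have discriminants whose orders differ in parity, and Lemma~\ref{lem:oddlist} applies.

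If $n=2h$, then Lemma~\ref{lem:oddlist} gives $V\cong FJ\perp[a]$, where $J$ is maximal and $r(J)\in\{0,2\}$. It also gives $V\cong\mathbb{H}^{h-1}\perp V_0$ with $V_0$ ternary. By \ref{F1}, $V_0$ misses at most one square class, so it has values of even and of odd order. It therefore contains a plane whose discriminant has odd order, that is, a plane $[\varepsilon,\varepsilon'\pi]$ with units $\varepsilon,\varepsilon'$. The lattice $\bH^{h-1}\perp\langle\varepsilon,\varepsilon'\pi\rangle$ is maximal and has $r=1$.
\end{proof}

\section{$n$-ADC lattices of rank $n+2$ over local fields I}\label{sec:even}

Throughout this section $n\ge2$ is even and $M$ is integral of rank $n+2$.

\begin{thm}\label{thm:even}
The lattice $M$ is $n$-ADC and not maximal if and only if $F$ is dyadic, $n=2$, and $M\cong\bH\perp\bD^{(\pi^j)}$ with $j\in\{0,1\}$.
\end{thm}

\begin{lem}\label{lem:n=2}
If $M$ is $n$-ADC and not maximal, then $n=2$ and $M\cong\bH\perp K$ with $\disc FK=\Delta$.
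\end{lem}

\begin{proof}
We test $M$ on the maximal lattices
\[
U_n^+=\bH^{n/2},\qquad U_n^-=\bH^{n/2-1}\perp\bA,\qquad Z_n^\pm=U_{n-2}^\pm\perp\bA^{(\pi)},
\]
where $Z_2^+=\bA^{(\pi)}$ and $Z_2^-$ is omitted. The reductions of $U_n^\pm$ are non-degenerate and have different Witt indices. The reduction of $Z_n^\pm$ has a two-dimensional radical with quotient $\ov{U_{n-2}^\pm}$. So the test lattices are pairwise non-isometric, and by \ref{F3} so are their spans. By \ref{F1}, $M$ represents all of them with at most one exception.

In particular $M$ represents $U_n^\sigma$ for some sign $\sigma$, and the space of Lemma~\ref{lem:key} has the form $X=\ov{U_n^\sigma}\perp kz$. Let $N$ be any test lattice represented by $M$, and identify $\ov N$ with a hyperplane $Y$ of $X$.

Suppose that $\ov Q(z)\ne0$, so that $\rad X=0$. For $y\in X\setminus Y$, the linear form $\ov b(\cdot,y)$ is then injective on $\rad Y$. Hence $r(N)\le1$, and $N\in\{U_n^+,U_n^-\}$.

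Suppose that $\ov Q(z)=0$. If $z\notin Y$, then $Y\cong X/kz$, so $N=U_n^\sigma$. If $z\in Y$, then $\rad Y\neq 0$, so $N=Z_n^\tau$ for some sign $\tau$. In this case the subspace $Y/kz$ of $X/kz\cong\ov{U_n^\sigma}$ is the orthogonal sum of $\ov{U_{n-2}^\tau}$ and an isotropic line. The complement of $\ov{U_{n-2}^\tau}$ in $X/kz$ is thus a hyperbolic plane, which gives $\tau=\sigma$. Hence $N\in\{U_n^\sigma,Z_n^\sigma\}$.

In either case $M$ represents at most two test lattices. So $n=2$, and the two that it represents are $\bH,\bA$ or $\bH,\bA^{(\pi)}$. Thus $\bH$ splits $M$. Moreover $FM$ misses a plane of discriminant $\Delta$, so $\disc FM=\Delta$ by \ref{F1}.
\end{proof}

\begin{lem}\label{lem:binary}
Let $K$ and $N$ be integral lattices with $\rank N=2$. Then $\bH\perp K$ represents $N$ if and only if $Q(v)\in Q(K)$ for some primitive $v\in N$.
\end{lem}

\begin{proof}
Let $f_1,f_2$ be a basis of $\bH$ with $Q(f_1)=Q(f_2)=0$ and $b(f_1,f_2)=1$. If $N\subseteq\bH\perp K$, then the $f_2$-coordinate vanishes on some primitive $v\in N$, and $Q(v)\in Q(K)$. Conversely, let $v,v'$ be a basis of $N$ with $Q(v)=Q(z)$, $z\in K$. Then
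\[
v\mapsto z+b(v,v')f_1,\qquad v'\mapsto Q(v')f_1+f_2
\]
is a representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $E=F(\sqrt\Delta)$, with ring of integers $\OO_E$ and norm $\Nr$. By Lemma~\ref{lem:n=2} and \ref{F3}, we need only consider $n=2$ and $M=\bH\perp K$, where $K\subsetneq\OO_E$ is a lattice on the space $(E,\pi^j\Nr)$ and $j\in\{0,1\}$. Put $G=\Nr(K\cap\OO_E^\times)$. The elements of $Q(K)$ of order at most $1$ form the set $\pi^jG$.

If $G\neq\emptyset$, take any $\alpha\in K\cap\OO_E^\times$. Then $\OO\subseteq\alpha^{-1}K\subsetneq\OO_E$, so for some $t\ge1$
\begin{equation}\label{eq:G}
K=\alpha(\OO+\pi^t\OO_E)\qquad\text{and}\qquad G=\Nr(\alpha)\,\OO^{\times2}(1+\pp^t).
\end{equation}
Here we used that $\Nr(1+\pi^t\OO_E)=1+\pp^t$ in an unramified extension \cite[V (1.2)]{Neukirch}. We claim that $M$ is $2$-ADC if and only if $G=\OO^\times$.

Suppose that $G\ne\OO^\times$. Then $G$ is empty or a coset of a proper subgroup containing $\OO^{\times2}$. By \ref{F2} there is a class $\theta\ne1,\Delta$ such that $(\theta,\cdot)$ is constant on $\pi^jG$. So some plane of discriminant $\theta$ has no value in $\pi^jG$. This plane is represented by $FM$, by \ref{F1}. The primitive vectors of its maximal lattice $N$ have $\ord Q\le1$, by \ref{F3}. Lemma~\ref{lem:binary} now shows that $M$ does not represent $N$.

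Suppose that $G=\OO^\times$, and let $N\not\cong\bH$ be a maximal binary lattice whose span is represented by $FM$. Then $FN$ has a value in $\pi^j\OO^\times$. Indeed, if $\disc FN=\Delta$, then $FN\cong FK$ by \ref{F1}; otherwise \ref{F2} applies. A vector with such a value is a primitive vector of $N$, so $M$ represents $N$ by Lemma~\ref{lem:binary}. This proves the claim.

If $F$ is non-dyadic, then $\Delta$ is not a square modulo $\pp$. If $F$ is dyadic, then every unit is a square modulo $\pp$, but $1+\pi$ is not a square modulo $\pp^2$. So $G=\OO^\times$ exactly when $F$ is dyadic and \eqref{eq:G} holds with $t=1$. In that case we may choose $\alpha$ of norm $1$, and then $K\cong(\OO+\pi\OO_E,\pi^j\Nr)\cong\bD^{(\pi^j)}$.
\end{proof}

\section{$n$-ADC lattices of rank $n+2$ over local fields II}\label{sec:odd}

Throughout this section $n=2h+1\ge3$, the lattice $M$ is integral of rank $n+2$, and $V=FM$.

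\begin{thm}\label{thm:odd}
The lattice $M$ is $n$-ADC if and only if either it is maximal, or $F$ is dyadic and $M\cong\bH^h\perp K\perp\langle c\rangle$, where $\ord c\in\{0,1\}$ and $K$ is a maximal binary lattice such that $\disc FK$ is a class of units other than $1$ and $\Delta$.
\end{thm}

Necessity rests on the following bound.

\begin{lem}\label{lem:split}
Let $M=M_0\perp\OO x$ be $n$-ADC, and put $c=Q(x)$. Then $\ord c\le1$. If $F$ is dyadic and $\disc V$ has even order, then $c$ is a unit.
\end{lem}

\begin{proof}
Let $P=[\pi c,-\Delta\pi c]$. Since $\dim V\ge5$, the space $V$ represents $P$. So $M$ contains a maximal lattice $N$ of rank $n$ with $(FN)^\perp\cong P$. As $B(x,M)=c\OO$, the projection of $x$ to $FN$ has the form $cy$ with $B(y,N)\subseteq\OO$. Hence
\[
Q(x-cy)=c\,(1-cQ(y))
\]
is a value of $P$. All non-zero values of $P$ have order congruent to $1+\ord c$ modulo $2$. So $1-cQ(y)$ is not a unit, and therefore $cQ(y)\notin\pp$.

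Write $N=J\perp\langle a\rangle$ as in Lemma~\ref{lem:oddlist}, and $y=y_1+y_2$ accordingly. Then $Q(y_2)\in a^{-1}\OO$. The vector $y_1/2$ lies in the dual of $J$ with respect to $b$, and the table shows that $Q$ maps this dual into $\pp^{-1}$. Thus
\[
Q(y)\in4\pp^{-1}+a^{-1}\OO\subseteq\pp^{-1},
\]
and $\ord c\le1$. Under the additional hypotheses $4\in\pp$ and $a$ is a unit, so $Q(y)\in\OO$ and $\ord c=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:odd}]
Let $M$ be $n$-ADC and not maximal. By \ref{F1}, it represents $\bH^h\perp\langle\varepsilon\rangle$ and $\bH^h\perp\langle\varepsilon'\pi\rangle$ for some units $\varepsilon,\varepsilon'$. The first representation gives $M=\bH^h\perp T$, where $T$ is ternary and contains a vector $u$ with $Q(u)=\varepsilon$. If $T$ contained a self-dual binary lattice, then $M$ would be maximal by Lemmas~\ref{lem:split} and~\ref{lem:singular}. So $\ov b$ has rank at most $1$ on $\ov T$.

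\medskip
\noindent\textbf{Case I: $F$ is non-dyadic.}
Here $T\cong\langle\varepsilon,c_1,c_2\rangle$ with $c_i\in\pp$, and $\ord c_i=1$ by Lemma~\ref{lem:split}. The plane $[c_1,c_2]$ is hyperbolic, since otherwise $\langle c_1,c_2\rangle\cong\bA^{(\pi)}$ and $M$ would be maximal. So $\disc V=\varepsilon$, and $M$ represents $N=\bH^h\perp\langle\Delta\varepsilon\rangle$ by \ref{F1}. Then $\ov N$ is isometric to $\ov M/\rad\ov M$, which is the reduction of $\bH^h\perp\langle\varepsilon\rangle$. These two spaces have different discriminants, a contradiction.

\medskip
\noindent\textbf{Case II: $F$ is dyadic.}
Now $\ov b$ is alternating, so $b(T,T)\subseteq\pp$. Thus $\ov b$ has rank $2h$ on $\ov M$, with kernel $\ov T$. The second representation provides a vector of value $\varepsilon'\pi$ orthogonal to a copy of $\bH^h$. Its reduction lies in the kernel of $\ov b$, so the vector lies in $\pi\bH^h\perp T$. Its component $w$ in $T$ has $\ord Q(w)=1$.

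The set $T_1=\{z\in T\mid Q(z)\in\pp\}$ is a sublattice, and $T=\OO u+T_1$ because every element of $k$ is a square. Write $b(T_1,T)=\pp^s$. Since $b(w,w)=2Q(w)$, we have $1\le s\le e+1$.

Suppose that $s=e+1$, that is, $B(T_1,T)=\pp$. Then $\OO u$ splits $T$, and its complement $T'$ lies in $T_1$. The projection of $w$ to $T'$ has value $Q(w)-B(u,w)^2/\varepsilon$, which has order $1$, so it splits $T'$. Thus $T\cong\langle\varepsilon,\varepsilon''\pi,c\rangle$ with $\varepsilon''$ a unit and $c\in\pp$. The first assertion of Lemma~\ref{lem:split} gives $\ord c=1$. Then $\disc V$ has even order, which contradicts the second assertion.

So $s\le e$. As $b(u,u)\in\pp^e$, it follows that $b(T,T)=\pp^s$. We now arrange that $\ord b(u,w)=s$, keeping $\ord Q(u)=0$ and $\ord Q(w)=1$. If $b(w,T)\subseteq\pp^{s+1}$, choose $w_1\in T_1$ with $b(w_1,T)=\pp^s$. Since $Q(w+w_1)\equiv Q(w)+Q(w_1)\pmod{\pp^2}$, one of $w_1$ and $w+w_1$ has a value of order $1$, and we take it as $w$. Now $b(w,T)=\pp^s$. If $\ord b(u,w)>s$, choose $u_1\in T$ with $\ord b(u_1,w)=s$. One of $u_1$ and $u+u_1$ has a unit value, and we take it as $u$.

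Then $K=\OO u+\OO w$ is an Eisenstein lattice, and $b(u,w)^2-4Q(u)Q(w)$ has order $2s$. By \ref{F4} we have $T=K\perp\langle c\rangle$, and $\ord c\le1$ by Lemma~\ref{lem:split}. The class $\disc FK$ has even order. It is not $1$ or $\Delta$, because $r(K)=1$, whereas the maximal binary lattices with those discriminants are $\bH$, $\bA$ and $\bA^{(\pi)}$.
\end{proof}

For sufficiency we need two lemmas. The first is known (cf.\ \cite[Proposition 3.2]{HeHu}), and we include a proof.

\begin{lem}\label{lem:symbol}
Let $F$ be dyadic, let $\ord\mu$ be odd with $0<\ord\mu<2e$, and let $\rho'\equiv\rho\pmod\pp$. Then $(1+\mu,\,1+4\rho'/\mu)=-1$.
\end{lem}

\begin{proof}
The form $(x+y)^2-(1+\mu)y^2-(1+4\rho'/\mu)z^2$ has unit determinant. On the plane $x=z=\mu t/2$ it equals $-\mu(y^2-ty+\rho't^2)$. Non-zero vectors of this plane have values of odd order. Comparing determinants, we see that non-zero vectors of the orthogonal line have values of even order. So the form is anisotropic.
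\end{proof}

\begin{lem}\label{lem:ternary}
Let $F$ be dyadic, and let $P$ be a binary space whose discriminant $\theta$ is a class of units other than $1$ and $\Delta$. Let $a$ and $c$ have order $0$ or $1$. If $a-ct^2\in Q(P)$ for some $t\in F$, then the same holds for some $t\in\OO$.
\end{lem}

\begin{proof}
We may assume that $a\notin Q(P)$. Put $\eta=c/a$, and let $\Gamma\subseteq F^\times$ be the kernel of $(\theta,\cdot)$. By \ref{F2}, and because $0\in Q(P)$, we have $a-ct^2\in Q(P)$ if and only if $1-\eta t^2\notin\Gamma$.

Suppose that $\ord\eta=\pm1$, and write $\theta=1+\mu$ as in \ref{F5}. The order of $4/(\mu\eta)$ is even and non-negative, and every element of $k$ is a square. So there is $t\in\OO$ with $-\eta t^2=4\rho'/\mu$ and $\rho'\equiv\rho\pmod\pp$. By Lemma~\ref{lem:symbol}, $1-\eta t^2\notin\Gamma$.

Suppose that $\eta$ is a unit and that $1-\eta t^2\in\Gamma$ for all $t\in\OO$. Taking $t=1$ and $t=\eta^{-1}$ gives $-\eta=(1-\eta)/(1-\eta^{-1})\in\Gamma$. For $t\notin\OO$ we then also have
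\[
1-\eta t^2=-\eta t^2\bigl(1-\eta(\eta t)^{-2}\bigr)\in\Gamma,
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:odd}]
Let $M=M_0\perp\OO x$, where $M_0=\bH^h\perp K$ and $Q(x)=c$. Let $N=J\perp\langle a\rangle$ be a lattice from Lemma~\ref{lem:oddlist} whose span is represented by $V$. Since $\disc FJ\in\{1,\Delta\}$, fact \ref{F1} allows us to write $FM_0=FJ\perp P$, with $P$ as in Lemma~\ref{lem:ternary}. By Witt cancellation, $P\perp[c]$ represents $a$. So $a=Q(y)+ct^2$ for some $y\in P$ and $t\in\OO$.

The lattice $J+\OO y$ is integral and $M_0$ is maximal. By \ref{F3}, an isometry $\sigma$ of $FM_0$ carries $J+\OO y$ into $M_0$. Then $\sigma J\perp\OO(\sigma y+tx)$ is a copy of $N$ in $M$.
\end{proof}

\section{Proof of Theorems \ref{thm:global} and \ref{thm:local2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local2}]
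In view of Theorems~\ref{thm:even} and~\ref{thm:odd}, it remains to identify $K$ and to prove the last assertion. Let $F$ be dyadic and $\ord\mu=2l+1$ with $0\le l<e$. The two forms \eqref{eq:K} define Eisenstein lattices of discriminant $1+\mu$. By Lemma~\ref{lem:symbol} and \ref{F2}, this class is not $1$ or $\Delta$, and the two spans are not isometric. So these are the two maximal binary lattices of that discriminant. By \ref{F5}, all the lattices $K$ of Theorem~\ref{thm:odd} arise in this way.

On the reduction of $K\perp\langle c\rangle$, the form $\ov Q$ is the square of a non-zero linear form. So every lattice in (ii) has $r=2$. If it is maximal, it belongs to the last row of the table in Lemma~\ref{lem:oddlist}.
\end{proof}

We turn to Theorem~\ref{thm:global}. For a vector $v$ with $Q(v)\ne0$, let $\tau_v$ be the reflection in $v^\perp$. If $L$ is a maximal lattice on a space $V\neq0$ over a local field, we call such a vector \emph{rigid} for $L$ when $L$ is the only maximal lattice on $V$ that contains $L\cap v^\perp$.

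\begin{lem}\label{lem:rigid}
Let $F$ be local, and let $L$ be a maximal lattice on $V$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $L=U\perp K$ with $U$ self-dual and $FK$ anisotropic, then every non-zero $v\in FK$ is rigid.
\item Let $L=U\perp\bH$ with $U$ self-dual, and let $v\in\bH$ with $\ord Q(v)\le1$. Then every maximal lattice on $V$ containing $L\cap v^\perp$ is $L$ or $\tau_vL$. If $Q(v)$ is a unit, then $v$ is rigid.
\item The rigid vectors form a non-empty open subset of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) and (ii), a maximal lattice on $V$ containing $L\cap v^\perp$ contains $U$, so it equals $U\perp K'$ with $K'$ maximal. Hence (i) follows from \ref{F3}.

For (ii), choose coordinates with $\bH=\OO\times\OO$, $Q(x,y)=xy$ and $v=(1,c)$. Then $\tau_v(x,y)=(-y/c,-cx)$, and $K'$ contains $(1,-c)$. For $(x,y)\in K'$, the elements $y$ and $-cx$ have integral sum and product, so both are integral. As $\ord c\le1$ and $xy\in\OO$, the vector $(x,y)$ lies in $\bH$ or in $c^{-1}\OO\times c\OO=\tau_v\bH$. A group is never the union of two proper subgroups, so $K'$ is contained in one of these two lattices and hence equals it. The two coincide if $c$ is a unit.

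For (iii), Lemma~\ref{lem:singular} and \ref{F3} give $L\cong\bH^m\perp K$ with $FK$ anisotropic or zero. So a rigid vector $v$ exists by (i) or (ii). Let $v'$ be close to $v$. After multiplying $v'$ by a scalar close to $1$, we may assume that $Q(v')=Q(v)$. The isometry $\tau_{v+v'}\tau_v$ sends $v$ to $v'$. It is close to the identity, so it preserves $L$. Thus $v'$ is rigid.
\end{proof}

From now on $F$ is a number field, and $\pp$ runs over its finite primes. Every integral lattice in $V$ still lies in a maximal lattice on $V$, and a lattice is maximal exactly when all its localizations are \cite[82:18, \S82K]{OM}. By \ref{F3}, the maximal lattices on $V$ form one genus.

\begin{prop}\label{prop:char}
Let $L$ be a maximal lattice on $V$, where $\dim V\ge3$. There is $v\in V$ with $Q(v)\ne0$ such that every maximal lattice on $V$ containing $L\cap v^\perp$ is $L$ or $\tau_vL$.
\end{prop}

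\begin{proof}
We first find an anisotropic plane $P\subseteq V$ such that every $P_\pp$ contains a vector rigid for $L_\pp$. Take $u\in V$ with $Q(u)\neq0$. At almost all $\pp$, the lattice $L_\pp$ is self-dual and split by $\OO_\pp u$. By Lemma~\ref{lem:rigid}(i), $u$ is rigid outside a finite set $S_0$ of primes.

Fix $\pp_0\notin S_0$. The vectors $w\in V_{\pp_0}$ for which $B(u,w)^2-Q(u)Q(w)$ is a non-square form an open set. It is non-empty, because $u^\perp$ has dimension at least $2$ and so represents at least two square classes over $F_{\pp_0}$. By weak approximation and Lemma~\ref{lem:rigid}(iii), some $w\in V$ lies in this set and is rigid at all $\pp\in S_0$. Put $P=Fu+Fw$.

Identify $P$ with a quadratic extension $E$ of $F$, equipped with the form $a\Nr_{E/F}$ for some $a\in F^\times$. Choose a finite set $S$ of primes such that, for $\pp\notin S$, the prime $\pp$ is unramified in $E$, the element $a$ is a unit at $\pp$, the lattice $L_\pp$ is self-dual, and $L_\pp\cap P_\pp=(\OO_E)_\pp$. For such $\pp$ we have
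\begin{equation}\label{eq:good}
L_\pp=U_\pp\perp(\OO_E)_\pp\qquad\text{with $U_\pp$ self-dual}.
\end{equation}
The second summand is anisotropic if $\pp$ is inert in $E$, and is isometric to $\bH$ if $\pp$ splits.

By weak approximation again, some $v_1\in E^\times$ is rigid at all $\pp\in S$. By openness there is an ideal $\mathfrak m$ of $\OO_E$, whose prime factors are the primes above $S$, such that $\beta v_1$ is rigid at all $\pp\in S$ whenever $\beta\equiv1\ (\mathrm{mod}^\times\,\mathfrak m)$. Let $\mathfrak a$ be the part of $v_1\OO_E$ prime to $\mathfrak m$. Every ray class modulo $\mathfrak m$ contains a prime ideal \cite[VII (13.2)]{Neukirch}. So we can choose such a $\beta$ for which $\beta\mathfrak a$ is a prime ideal of $\OO_E$. Let $\qq\notin S$ be the prime of $F$ below it, and put $v=\beta v_1$.

The vector $v$ is rigid at the primes in $S$. It is a unit of $(\OO_E)_\pp$ for $\pp\notin S\cup\{\qq\}$, so it is rigid there too, by \eqref{eq:good} and Lemma~\ref{lem:rigid}. At $\qq$, part (i) of that lemma applies if $\qq$ is inert. If $\qq$ splits, then $v\in(\OO_E)_\qq$ and $\ord_\qq Q(v)=1$, so part (ii) applies.

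Now let $L'$ be a maximal lattice on $V$ containing $L\cap v^\perp$, and note that $\tau_vL$ is another such lattice. Then $L'_\pp=L_\pp=\tau_vL_\pp$ for all $\pp\ne\qq$, while $L'_\qq$ is $L_\qq$ or $\tau_vL_\qq$. Hence $L'$ is $L$ or $\tau_vL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $V=FM$. If $M$ is maximal of class number one, then every integral lattice in $V$ lies in a maximal lattice on $V$, which is isometric to $M$. So $M$ is $n$-ADC.

Conversely, let $M$ be $n$-ADC, and let $W'$ be a non-degenerate hyperplane of some $V_\pp$. Approximate an orthogonal basis of $W'$ by vectors of $V$, so closely that the leading principal minors of the Gram matrix keep their square classes. These vectors span a hyperplane $W\subseteq V$ with $W_\pp\cong W'$. Since $M$ represents a maximal lattice on $W$, the lattice $M_\pp$ represents the maximal lattices on $W'$. Thus every $M_\pp$ is $n$-ADC, and $M$ is maximal by Theorem~\ref{thm:local1}.

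Finally, let $L$ be any maximal lattice on $V$, and choose $v$ as in Proposition~\ref{prop:char}. The lattice $L\cap v^\perp$ is integral of rank $n$, so $M$ represents it. By Witt's theorem the representation extends to an isometry $\sigma$ of $V$. Then $\sigma^{-1}M$ is a maximal lattice containing $L\cap v^\perp$, so it is $L$ or $\tau_vL$. Hence $M\cong L$, and $M$ has class number one.
\end{proof}

\end{document}
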